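\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cyc}{\mathrm{C}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Dcl}{\mathfrak{D}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rst}{rist}
\DeclareMathOperator{\Rst}{Rist}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\str}{star}
\DeclareMathOperator{\UT}{UT}

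\title{On the subgroups of finitely generated Engel branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the subgroups of finitely generated Engel branch groups. A countable group $H$ embeds into an Engel branch $p$-group if and only if it is residually finite and $H\wr \Cyc_q$ is an Engel group for every power $q$ of $p$. The branch group can then be chosen two-generated and just infinite. We show that no finite number of these conditions suffices. In particular, for every prime $p$ some two-generated residually finite Engel $p$-group embeds into no Engel branch group, which answers a question of Petschick. In contrast, every finitely generated residually finite Engel $p$-group embeds into a finitely generated weakly branch Engel $p$-group.
\end{abstract}

\maketitle

\section{Introduction}

The iterated commutators of two elements $g,h$ of a group $G$ are defined by
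\[
	[g,_0h]=g\quad\text{and}\quad [g,_{n+1}h]=[[g,_nh],h].
\]
One calls $G$ an \emph{Engel group} if this sequence reaches the identity for every pair $g,h$. Finite Engel groups are nilpotent, but Golod~\cite{Gol69} showed that finitely generated ones need not be. A second source of examples was found much later among branch groups. Fern\'andez-Alcober, Noce and Tracey~\cite[Theorem~B]{FNT20} proved that every Engel branch group is a $p$-group for some prime $p$, and asked whether such a group can be finitely generated. Petschick~\cite[Theorem~1.1]{Pet23} constructed a finitely generated Engel branch $p$-group for every prime $p$. For odd $p$ his group lies in a two-generated Engel group.

It is then natural to ask how large this class of groups is. By a theorem of Kionke and Schesler~\cite{KS22}, every finitely generated residually finite periodic group is a subgroup of a finitely generated periodic branch group; see~\cite{BS25,Wil80} for related embedding theorems. Petschick~\cite[Question~5.5]{Pet23} asked for the Engel analogue. Since Engel branch groups are $p$-groups, the problem is the following.
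\begin{enumerate}
	\item[(1)] Is every finitely generated residually finite Engel $p$-group a subgroup of a finitely generated Engel branch group?
	\item[(2)] If not, which groups do occur as subgroups?
\end{enumerate}
We answer both questions. Our first theorem extends Petschick's existence theorem to a description of all subgroups.

\begin{theorem}\label{thm:main}
	Let $p$ be a prime and let $H$ be a countable group. The following are equivalent.
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item $H$ embeds into an Engel branch $p$-group.
		\item $H$ is residually finite, and $H\wr\Cyc_q$ is an Engel group for every power $q$ of $p$.
		\item $H$ embeds into a two-generated just infinite Engel branch $p$-group acting on the $p$-regular rooted tree.
	\end{enumerate}
\end{theorem}

Already the trivial group $H$ yields two-generated Engel branch $p$-groups for all primes, including $p=2$. One might hope that (ii) holds for all residually finite Engel $p$-groups, or at least that finitely many values of $q$ suffice. Neither is the case.

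\begin{theorem}\label{thm:counter}
	Let $q>1$ be a power of a prime $p$. There is a finitely generated residually finite $p$-group $H$ such that $H\wr\Cyc_{q/p}$ is an Engel group and $H\wr\Cyc_q$ is not. If $q>2$, then $H$ can be chosen two-generated.

	In particular, for every prime $p$ there is a two-generated residually finite Engel $p$-group that embeds into no Engel branch group.
\end{theorem}

Thus question~(1) has a negative answer. The obstruction disappears for weakly branch groups.

\begin{theorem}\label{thm:weak}
	Every finitely generated residually finite Engel $p$-group embeds into a finitely generated weakly branch Engel $p$-group acting on the $p$-regular rooted tree.
\end{theorem}

All three proofs use the operator $\Delta$ that sends a sequence $(a_i)$ of group elements to $(a_i^{-1}a_{i+1})$. Bartholdi~\cite{Bar16}, refining an argument of Bludov, used it to show that the Grigorchuk group is not Engel. The implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:main} is an abstract form of his argument. For the embeddings we take from~\cite{Pet23} the idea of placing the non-trivial sections of the generators far apart in a tree of growing valency. We combine it with directed automorphisms, as in~\cite{KS22}, and with the sparse encoding of generators due to B.\,H.~and H.~Neumann~\cite{NN59}. Weakly branch groups with prescribed quotients, without an Engel condition, are constructed in~\cite{Pet26}.

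Theorem~\ref{thm:counter} needs a different method. We have to make every sequence of Engel commutators vanish, while one given periodic sequence survives all powers of $\Delta$. We do this in a limit of extensions of right-angled Artin groups by finite $p$-groups. The last section lists some problems that remain open.

\section{Periodic sequences and the Engel condition}

\subsection*{Preliminaries and notation}
A prime $p$ is fixed throughout, and $q$ denotes a power of $p$. A $p$-group is a group in which every element has $p$-power order. We write $\N=\{0,1,\dots\}$, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The derived subgroup of $G$ is $G'$, and $G\wr\Cyc_q$ is the regular wreath product with the cyclic group of order $q$.

A \emph{sequence} in $G$ is a map $a\colon\Z\to G$, and its \emph{difference} is given by
\[
	(\Delta a)(i)=a(i)^{-1}a(i+1).
\]
We say that $a$ \emph{terminates} if some $\Delta^na$ is identically trivial. The operator $\Delta$ commutes with homomorphisms and preserves $q$-periodicity. It maps the sequence $i\mapsto g^{h^i}$ to $i\mapsto[g,h]^{h^i}$.

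\begin{definition}
	Let $\Dcl_q$ be the class of groups in which every $q$-periodic sequence terminates. Let $\Dcl$ be the intersection of the classes $\Dcl_q$ over all powers $q$ of $p$.
\end{definition}

\begin{lemma}\label{lem:class}
	The following statements hold.
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item The class $\Dcl_q$ is closed under subgroups, quotients and extensions. A group lies in $\Dcl_q$ if all its finitely generated subgroups do.
		\item If $G$ has a subnormal series of length $c$ whose factors are elementary abelian $p$-groups, then $\Delta^{qc}a$ is trivial for every $q$-periodic sequence $a$ in $G$. In particular, locally finite $p$-groups lie in $\Dcl$.
		\item If $N\trianglelefteq G$ lies in $\Dcl$ and $G/N$ is an Engel $p$-group, then $G$ is an Engel $p$-group. In particular, $\Dcl$ consists of Engel $p$-groups.
		\item If $G\wr\Cyc_q$ is Engel, then $G\in\Dcl_q$. Moreover, $G\in\Dcl$ if and only if $G\wr\Cyc_q$ is Engel for all $q$.
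	\end{enumerate}
\end{lemma}

\begin{proof}
	(i) A periodic sequence has finitely many values, and it lifts from any quotient. If it terminates modulo a normal subgroup $N$, then one of its iterated differences is a $q$-periodic sequence in $N$.

	(ii) In an elementary abelian $p$-group we have $\Delta=\sigma-1$, where $\sigma$ is the shift, and $(\sigma-1)^q=\sigma^q-1$. Apply this to each factor in turn.

	(iii) Let $r\neq p$ be a prime. If a $p$-periodic sequence in $\Z/r\Z$ has constant difference $c$, then $pc=0$, so the sequence is constant. Hence non-constant sequences never terminate, and $\Z/r\Z\notin\Dcl$. By (i), the group $N$ is a $p$-group, and so is $G$. For $g,h\in G$ the sequence $i\mapsto g^{h^i}$ therefore has $p$-power period. One of its iterated differences takes values in $N$, so it terminates.

	(iv) The base group of $G\wr\Cyc_q$ is the group of $q$-periodic sequences, and commutation with a suitable generator of $\Cyc_q$ is $\Delta$. Conversely, if $G\in\Dcl$, then $G\wr\Cyc_q$ is Engel by (i) and (iii).
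\end{proof}

\subsection*{Groups acting on rooted trees}
Let $(X_n)_{n\in\N}$ be finite sets with at least two elements. Let $\Tree_n$ be the rooted tree of finite strings $x_nx_{n+1}\dots$ with $x_i\in X_i$. The strings of length $k$ form its $k$th \emph{layer}. The \emph{section} $g|_u$ of an automorphism $g$ at a vertex $u$ is defined by $(uv).g=(u.g)(v.g|_u)$, and it satisfies $(gh)|_u=g|_u\,h|_{u.g}$.

Let $G\leq\Aut(\Tree_0)$. The pointwise stabiliser $\St_G(n)$ of the $n$th layer has finite index, so $G$ is residually finite. We identify an element of $\St_G(n)$ with the tuple of its sections on that layer. The \emph{rigid stabiliser} $\rst_G(u)$ consists of the elements that fix all vertices not beginning with $u$. The rigid stabilisers of the vertices of the $n$th layer generate their direct product $\Rst_G(n)\trianglelefteq G$. Suppose that $G$ is transitive on every layer. It is \emph{weakly branch} if all $\Rst_G(n)$ are non-trivial, and \emph{branch} if they all have finite index.

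We use three published facts.
\begin{itemize}
	\item A weakly branch group satisfies no non-trivial law \cite[Corollary~1.4]{Abe05}.
	\item An Engel branch group is an $r$-group for some prime $r$ \cite[Theorem~B]{FNT20}.
	\item A branch group $G$ is just infinite if every $\Rst_G(n)$ has finite abelianisation \cite[Theorem~4]{Gri00}. This applies to all finitely generated periodic branch groups.
\end{itemize}

\begin{proposition}\label{prop:necessary}
	Every Engel branch $p$-group $G$ lies in $\Dcl$.
\end{proposition}

\begin{proof}
	Let $q>1$. As $G$ satisfies no law, it has an element $t$ of order $q$. Let $u$ be a vertex moved by $t^{q/p}$, say on the $n$th layer. Its orbit under $\langle t\rangle$ has length $q$, so $\langle\rst_G(u),t\rangle\cong\rst_G(u)\wr\Cyc_q$. Hence $\rst_G(u)\in\Dcl_q$. The group $\Rst_G(n)$ is a finite direct product of conjugates of $\rst_G(u)$, and $G/\Rst_G(n)$ is a finite $p$-group. Lemma~\ref{lem:class} gives $G\in\Dcl_q$.
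\end{proof}

\begin{lemma}\label{lem:refine}
	Let $G\leq\Aut(\Tree_0)$ be a (weakly) branch group. Suppose that, for each $n$, the sections of the elements of $G$ on the $n$th layer act on $X_n$ through a fixed transitive $p$-subgroup of $\Sym(X_n)$. Then $G$ acts faithfully as a (weakly) branch group on the $p$-regular rooted tree.
\end{lemma}

\begin{proof}
	A transitive finite $p$-group preserves a chain of partitions, from the trivial one to the discrete one, in which every block splits into $p$ blocks at each step. Insert the blocks as new vertices between each vertex of the $n$th layer and its children. The resulting tree is $p$-regular, and $G$ acts on it. The old layers are among the new ones, and their rigid stabilisers are unchanged. This gives the assertion.
\end{proof}

\subsection*{A criterion for termination}
From now on the $X_n$ are finite $p$-groups. We view $X_n$ as the subgroup of $\Aut(\Tree_n)$ that multiplies the first letter on the right and leaves the other letters unchanged.

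For every $n$, let $S_n\subseteq\Aut(\Tree_n)$ be a symmetric set containing the identity, not necessarily finite. Assume that every $s\in S_n$ acts on the first layer like an element of $X_n$, and that $s|_x\in S_{n+1}$ for all $x\in X_n$. Call $x\in X_n$ \emph{active} if $s|_x\neq\id$ for some $s\in S_n$. Distances in $X_n$ are measured in the graph that joins $x$ to $x.s$ for all $s\in S_n$.

\begin{theorem}\label{thm:criterion}
	In this situation, let $X_n$ have a subnormal series of length $c_n$ with elementary abelian factors. Assume that, for all large $n$,
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item the group $\langle s|_x : s\in S_n\rangle$ lies in $\Dcl$ for every $x\in X_n$, and
		\item distinct active vertices of $X_n$ have distance at least $d_n>1$,
	\end{enumerate}
	where $(c_0+\dots+c_n)/\log d_n\to0$. Then $G=\langle S_0\rangle$ lies in $\Dcl$.
\end{theorem}

\begin{proof}
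	Let $a$ be a $q$-periodic sequence whose values have $S_0$-length at most $\ell$. Choose a large $n$ such that $k=q(c_0+\dots+c_n)$ satisfies $2^{k+1}\ell<d_n$. Each quotient $\St_G(i)/\St_G(i+1)$ embeds into a direct power of $X_i$. By Lemma~\ref{lem:class}(ii), the sequence $b=\Delta^ka$ takes values in $\St_G(n+1)$. These values have length at most $2^k\ell$.

	Fix a vertex $u$ of the $n$th layer and $x\in X_n$. For each $i$ we can write $b(i)|_u=s_1\cdots s_r$ with $s_j\in S_n$ and $r\leq2^k\ell$. Then
	\[
		b(i)|_{ux}=s_1|_x\;s_2|_{x.s_1}\cdots s_r|_{x.s_1\cdots s_{r-1}}.
	\]
	The ball of radius $2^k\ell$ about $x$ contains at most one active vertex. So the whole sequence $i\mapsto b(i)|_{ux}$ lies in a single one of the groups in (a), and it terminates. There are finitely many vertices $ux$, hence $b$ terminates.
\end{proof}

\section{Construction of Engel branch groups with prescribed subgroups}

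\subsection*{The trees}
Put $s_n=32^{2^n}$. For $n\geq1$ let $R_n=(\Z/p^2\Z)^{s_n^3}$, with standard basis $E_n$. Let $R_0$ be a sufficiently large cyclic $p$-group, and let $E_0$ consist of one generator of $R_0$.

\begin{lemma}\label{lem:sidon}
	There are subsets $F_n\subseteq R_n$ of size $2^{s_n}$ such that $|F_n\cap(F_n+x)|\leq1$ for all $x\neq0$. For $n\geq1$ they can be chosen such that distinct elements of $F_n$ differ in at least $s_n$ coordinates.
\end{lemma}

\begin{proof}
	For the first property it suffices that a non-zero difference $f-f'$ of elements of $F_n$ determines $f$ and $f'$. The powers of $2$ have this property in $\Z$, and the first $2^{s_0}$ of them keep it in a large cyclic group $R_0$.

	For $n\geq1$, index the coordinates by triples $(i,j,k)\in\{1,\dots,s_n\}^3$. Let $F_n$ consist of the vectors $f_c=(c_ic_j)_{i,j,k}$ with $c\in\{0,1\}^{s_n}$. If $c_i\neq c_i'$, then $f_c$ and $f_{c'}$ differ in all coordinates $(i,i,k)$. The entries of $f_c-f_{c'}$ lie in $\{-1,0,1\}$, and these numbers are distinct modulo $p^2$. The coordinates $(i,i,1)$ give $c-c'$. For an index $i$ with $c_i\neq c'_i$, the coordinates $(i,j,1)$ give $c$ if $c_i=1$, and $-c'$ otherwise.
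\end{proof}

We take $X_n=R_n\times P_n$, where the $P_n$ are finite $p$-groups to be specified and $P_0$ is trivial. We regard $F_n$ as a subset of $X_n$ and fix two distinct elements $o_n,\tilde o_n\in F_n$.

Suppose that $L_0\leq L_1\leq\dots$ are groups with homomorphisms $\varphi_n\colon L_n\to P_n$. For $l\in L_n$ define an automorphism $l_{(n)}$ of $\Tree_n$, fixing the first layer, by
\begin{equation}\label{eq:directed}
	l_{(n)}|_x=\begin{cases}
		l_{(n+1)}&\text{if }x=o_n,\\
		\varphi_{n+1}(l)&\text{if }x=\tilde o_n,\\
		\id&\text{otherwise.}
	\end{cases}
\end{equation}
The map $l\mapsto l_{(n)}$ is a homomorphism on $L_n$.

\subsection*{Branch groups}
Let $H\in\Dcl$ be countable and residually finite. We shall encode generators for an overgroup of $H$ in one automorphism of finite order. This requires generators of bounded order.

\begin{lemma}\label{lem:perfect}
	There is a perfect group $L\in\Dcl$, generated by elements of order $p$, which is the union of a chain $H=H_0\leq H_1\leq\dots$ of countable residually finite groups.
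\end{lemma}

\begin{proof}
	Put $H_{k+1}=H_k\wr\Cyc_p$ and embed $H_k$ diagonally into the base group. The union $L$ lies in $\Dcl$ by Lemma~\ref{lem:class}. Let $g\in H_k$ have order $p^r$. In $H_{k+r}$ it is a product of $p^r$ conjugates of $(g,\id,\dots,\id)\in H_k^{p^r}$, so it lies in $H_{k+r}'$. Thus $L$ is perfect.

	The group $H_{k+1}$ is abelian modulo the normal closure of its top group. Hence the quotient of $L$ by the subgroup generated by all elements of order $p$ is abelian, and therefore trivial.
\end{proof}

\begin{lemma}\label{lem:data}
	There are subgroups $H=L_0\leq L_1\leq\dots$ of $L$, sets $Z_0\subseteq Z_1\subseteq\dots$ of elements of order $p$, finite $p$-groups $P_n$ generated by elements of order $p$, and homomorphisms $\varphi_n\colon L_n\to P_n'$, such that
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item $Z_n\subseteq L_n$, and $\bigcup_nZ_n$ generates $L$;
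		\item every non-trivial $h\in H$ satisfies $\varphi_n(h)\neq\id$ for all large $n$;
		\item $|Z_n|\leq n$ and $|P_n|\leq n+1$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $Z_0$ be empty and $P_0$ trivial. For $n\geq1$, let $Z_n$ consist of the first $n$ elements of order $p$ in an enumeration of $L$, and let $L_n$ be some $H_k$ containing $Z_n$ and $L_{n-1}$. Choose a finite quotient of $L_n$ in which the first $n$ non-trivial elements of $H$ survive. It embeds into a unitriangular group $\UT_r(\F_p)$. Using the odd rows and columns, this group embeds into the derived subgroup of $P_n=\UT_{2r}(\F_p)$, and $P_n$ is generated by elementary matrices of order $p$. This gives (i) and (ii). To obtain (iii), repeat each term of the sequence often enough.
\end{proof}

Use these data in \eqref{eq:directed}. Let $\Sigma_n$ be the list consisting of
\begin{itemize}
	\item the elements of $E_n$ and the elements of order $p$ of $P_n$,
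	\item the elements $z_{(n)}$ for $z\in Z_n$, and
	\item one further automorphism $b_n$ of $\Tree_n$.
\end{itemize}
The automorphism $b_n$ is defined recursively. It fixes the first layer, it has the members of $\Sigma_{n+1}$ as its sections at distinct vertices of $F_n\smallsetminus\{o_n,\tilde o_n\}$, and its other first layer sections are trivial. There is enough room, since
\[
	|\Sigma_{n+1}|\leq s_n^6+2n+4\leq2^{s_n}-2.
\]
The only first layer section of $b_n^{p^2}$ that can be non-trivial is $b_{n+1}^{p^2}$. It follows that $b_n^{p^2}$ fixes every layer, so it is trivial.

Put $G_n=\langle\Sigma_n\rangle$ and $G=G_0$. Then $X_n\leq G_n$, and the first layer sections of the elements of $G_n$ lie in $G_{n+1}$. As $\Sigma_0=E_0\cup\{b_0\}$, the group $G$ is two-generated.

\begin{proposition}\label{prop:branch}
	We have $(G_{n+1}')^{X_n}\leq G_n'$ for all $n$. The group $G$ is a branch group and contains a copy of $H$.
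\end{proposition}

\begin{proof}
	Conjugation by an element of $X_n$ translates the tuple of sections of $b_n$. So, for every $x\in X_n$, the section map at $x$ sends $\St_{G_n}(1)$ onto $G_{n+1}$. Since $X_n$ is transitive on the first layer, it follows by induction that $G$ is transitive on every layer.

	Let $y,y'\in\Sigma_{n+1}$ be the sections of $b_n$ at distinct vertices $f,f'\in F_n$. The translates of $b_n$ by $-f$ and $-f'$ have their non-trivial sections in $F_n-f$ and $F_n-f'$. By Lemma~\ref{lem:sidon} these sets meet only in $0$. So the commutator of the two translates has the section $[y,y']$ at $0$ and trivial sections elsewhere. The elements $[y,y']$ generate $G_{n+1}'$ as a normal subgroup. Conjugating by $\St_{G_n}(1)$ and by $X_n$ gives the first assertion.

	By induction, $\Rst_G(n)$ contains a copy of $G_n'$ at each vertex of the $n$th layer. The group $G_n$ is generated by finitely many elements of finite order, so $G_n/G_n'$ is finite. Thus $\Rst_G(n)$ has finite index in $\St_G(n)$, and $G$ is a branch group.

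	Let $h\in H$. Since $L$ is perfect, we have $h\in\langle Z_n\rangle'$ for some $n$, and so $h_{(n)}\in G_n'$. If $h_{(k+1)}\in G_{k+1}'$, then all first layer sections of $h_{(k)}$ lie in $G_{k+1}'$, because $\varphi_{k+1}(h)\in P_{k+1}'$. The first assertion then gives $h_{(k)}\in G_k'$. By downward induction $h_{(0)}\in G$. The map $h\mapsto h_{(0)}$ is injective by Lemma~\ref{lem:data}(ii).
\end{proof}

\begin{proposition}\label{prop:engel}
	The group $G$ lies in $\Dcl$.
\end{proposition}

\begin{proof}
	Apply Theorem~\ref{thm:criterion} with $S_n=\Sigma_n\cup\Sigma_n^{-1}\cup P_n$. The first layer sections of these elements lie in $S_{n+1}$, and the active vertices lie in $F_n$. The sections at $o_n$ generate a quotient of a subgroup of $L$. Those at $\tilde o_n$ generate a subgroup of $P_{n+1}$, and those at any other vertex generate a cyclic $p$-group. So (a) holds.

	For $n\geq1$, an element of $S_n$ changes at most one coordinate of $R_n$. So (b) holds with $d_n=s_n$. We may take $c_n\leq n+2$ for $n\geq1$, whereas $\log_2s_n=5\cdot2^n$.
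\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Lemma~\ref{lem:class}(iv), condition (ii) says that $H$ is residually finite and lies in $\Dcl$. Hence (i) implies (ii), by Proposition~\ref{prop:necessary}. Assume (ii). By Propositions~\ref{prop:branch} and~\ref{prop:engel} and Lemma~\ref{lem:class}(iii), the group $G$ is a two-generated Engel branch $p$-group containing $H$. It is just infinite because it is finitely generated and periodic. Lemma~\ref{lem:refine} gives (iii). Finally, (iii) clearly implies (i).
\end{proof}

\subsection*{Weakly branch groups}
For Theorem~\ref{thm:weak} we must avoid independent copies of $H$ below different vertices. We let $H$ act in the same way below all of them.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
	Let $H$ be a finitely generated residually finite Engel $p$-group. Choose finite quotients $Q_n$ of $H$, for $n\geq1$, whose kernels intersect trivially. Let $P_n$ be the additive group of $\F_p[Q_n]$ for $n\geq1$, and let $B$ be the additive group of $\F_p[H]$. Use \eqref{eq:directed} with $L_n=B$ and the natural surjections $\varphi_n\colon B\to P_n$. Define $b_n$ as before, but with the list $\Sigma_n=E_n\cup\{b_n\}$. Put
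	\[
		S_n=\Sigma_n\cup\Sigma_n^{-1}\cup P_n\cup\{\beta_{(n)}:\beta\in B\}
		\quad\text{and}\quad N_n=\langle S_n\rangle.
	\]
	Theorem~\ref{thm:criterion} applies as in Proposition~\ref{prop:engel}, now with $c_n\leq3$ for $n\geq1$. Hence $N_0\in\Dcl$.

	Every element of $S_{n+1}$ is a section of $b_n^{\pm1}$ or of some $\beta_{(n)}$. As before, it follows that $N_0$ is transitive on every layer. Put $K_n=\langle\Sigma_n\rangle$. The commutator computation in Proposition~\ref{prop:branch} shows that $K_n'$ contains the copy of $K_{n+1}'$ at the vertex $0$. Also $K_n'$ is non-trivial, since $b_n$ has at least two non-trivial sections and so, by Lemma~\ref{lem:sidon}, does not commute with $R_n$. Hence all vertices $0\dots0$ have non-trivial rigid stabilisers, and $N_0$ is weakly branch.

	Let $H$ act on $X_n=R_n\times P_n$ by automorphisms, trivially on $R_n$ and by right multiplication on $P_n$. Letting it act on each letter separately, we obtain an action on every $\Tree_n$, and the action on $\Tree_0$ is faithful. The first layer sections of $h\in H$ on $\Tree_n$ are all equal to $h$ on $\Tree_{n+1}$, and $h$ fixes $F_n$ pointwise. Conjugation by $h$ induces the given automorphism on $X_n\leq\Aut(\Tree_n)$. The recursive definitions therefore give
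	\[
		b_n^{\,h}=b_n\quad\text{and}\quad(\beta_{(n)})^h=(\beta h)_{(n)}.
	\]
	So $H$ normalises $N_0$, and $N_0H$ is a weakly branch group. It is generated by $\Sigma_0$, by generators of $H$, and by $\beta_{(0)}$ with $\beta$ the unit of $\F_p[H]$. It is an Engel $p$-group by Lemma~\ref{lem:class}(iii). Its sections on the $n$th layer act on $X_n$ through the finite $p$-group $X_n\rtimes Q_n$, where $Q_0$ is trivial, so Lemma~\ref{lem:refine} applies.
\end{proof}

\section{Construction of Engel groups that do not embed}

We now prove Theorem~\ref{thm:counter}. Assume that $q>2$ and put $d=q/p$, so that $q\geq d+2$. In this section groups act on the left, and the notation of the previous section is no longer in force.

We impose one relation at a time and pass to a residually finite limit, as Olshanskii and Osin~\cite{OO08} do for periodic groups. The passage from one step to the next is modelled on the map of Haglund and Wise~\cite{HW08} to the right-angled Artin group on the hyperplanes of a finite cover. No result of these papers is needed.

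\subsection*{Stages and thin subgroups}
Let $V$ be a finite simple graph, whose vertices we call \emph{letters}. The \emph{star} $\str(v)$ consists of $v$ and its neighbours. The right-angled Artin group $A(V)$ is generated by the letters, subject to the relations that adjacent letters commute. It is torsion-free, and its abelianisation map is written $\ab\colon A(V)\to\Z^V$.

\begin{definition}
	A \emph{stage} consists of a finite graph $V$, a finite $p$-group $X$ acting on $V$ by graph automorphisms, and words $u_j$, for $j\in\Z/q\Z$, of a common length $\ell$ in the letters and their inverses. Let $S_j$ be the set of letters in $u_j$ and let $S=\bigcup_jS_j$. We require the following.
	\begin{enumerate}[label=\textup{(S\arabic*)}]
		\item Each letter of $S$ occurs exactly once in all the words $u_j$ together.
		\item The \emph{density} $\varepsilon=\max_{v\in V}|\str(v)\cap S|/\ell$ is less than $1/2$.
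		\item No non-trivial element of $X$ preserves the family $\{S_j:j\in\Z/q\Z\}$.
	\end{enumerate}
	The \emph{group} of the stage is $\Gamma=A(V)\rtimes X$.
\end{definition}

We regard $u=(u_j)$ as a $q$-periodic sequence in $\Gamma$. This is the sequence that has to survive. Put $\beta_j=\ab(u_j)$. Call a homomorphism $\lambda\colon\Z^V\to\Z$ \emph{separating} if $j\mapsto\lambda(\beta_j)$ is not constant. For $K\leq\Gamma$ put $E(K)=\ab(K\cap A(V))$.

\begin{definition}
	A finitely generated subgroup $K\leq\Gamma$ is \emph{thin} if, for all $x\in X$ and $v,w\in V$, some separating homomorphism vanishes on $xE(K)$, on $\str(v)$ and on $\str(w)$.
\end{definition}

\begin{lemma}\label{lem:thin}
	Let $h\in\Gamma$ have finite order $n$. Assume that every conjugate $y$ of its image in $X$ satisfies
	\begin{equation}\label{eq:thin}
		2n\varepsilon\ell+\sum_{i=1}^{n-1}|S\cap y^iS|<\ell.
	\end{equation}
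	Then $K=\langle h,g_1,\dots,g_d\rangle$ is thin for all $g_1,\dots,g_d\in A(V)$. In particular, all cyclic subgroups of $A(V)$ are thin.
\end{lemma}

\begin{proof}
	Since $\langle h\rangle\cap A(V)$ is trivial, $K\cap A(V)$ is generated by the $\langle h\rangle$-conjugates of the $g_i$. Fix $x,v,w$. For a suitable conjugate $y$ of the image of $h$, the group $xE(K)$ is generated by the $\langle y\rangle$-orbits of the $d$ vectors $x\ab(g_i)$.

	By \eqref{eq:thin}, each $S_j$ contains a letter $s_j$ that lies in no $y^iS$ with $0<i<n$ and in no $\langle y\rangle$-translate of $\str(v)\cup\str(w)$. The $\langle y\rangle$-orbit $O_j$ of $s_j$ then misses both stars and meets $S$ only in $s_j$. For $c\in\Z^q$, let $\lambda_c$ take the value $c_j$ on $O_j$ and the value $0$ on all other letters. Then $\lambda_c(\beta_j)=\pm c_j$, with signs independent of $c$. As $\lambda_c$ is $y$-invariant, its vanishing on $xE(K)$ amounts to $d$ linear conditions on $c$. The solutions form a group of rank at least $q-d\geq2$, so one of them is separating.

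	For $h=\id$, the inequality \eqref{eq:thin} is (S2).
\end{proof}

The next proposition is the main step of the construction.

\begin{proposition}\label{prop:step}
	Let a stage of density $\varepsilon$ and a thin subgroup $K$ be given. For every sufficiently large integer $e$ there are a stage, whose data we mark with an asterisk, and a homomorphism $\psi\colon\Gamma\to\Gamma^*$ with the following properties.
	\begin{enumerate}[label=\textup{(\roman*)}]
		\item $X^*=(\Z/p^e\Z)^V\rtimes X$, and $\psi$ followed by the projection to $X^*$ is the natural map $g\mapsto\bar g$.
		\item $\psi(v)^{p^e}=\id$ for all $v\in V$, and $\psi(K)\leq\langle Y\rangle\rtimes\bar K$ for some $\bar K$-invariant set $Y\subseteq V^*$ of pairwise adjacent letters.
		\item $\Delta^{m+1}(\psi\circ u)=\Delta u^*$ for some $m\geq1$.
		\item As $e\to\infty$, we have $\varepsilon^*\to0$ and $|S^*\cap yS^*|\leq(q\varepsilon+o(1))\ell^*$, uniformly over all $y\in X^*$ with non-trivial image in $X$.
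	\end{enumerate}
\end{proposition}

The proof occupies the next three subsections. In them the given stage and $K$ are fixed, and $o(1)$ refers to $e\to\infty$.

\subsection*{The new graph}
Let $M=(\Z/p^e\Z)^V$ and $X^*=M\rtimes X$. Elements of $\Z^V$ also stand for their images in $M$. Let $M_v\leq M$ be generated by the neighbours of $v$. The letters of $V^*$ are the pairs $(v,t+M_v)$ with $v\in V$ and $t\in M$. We abbreviate such a pair to $(v,t)$ and say that it lies \emph{over} $v$. The group $X^*$ acts by
\[
	(zx)(v,t)=(xv,\,z+xt)\qquad(z\in M,\ x\in X).
\]
We write $D+z$ for the image of $D\subseteq V^*$ under $z\in M$.

The \emph{edges of the first kind} join $(v,t)$ to $(w,t)$ whenever $v$ and $w$ are adjacent and $t\in M$. Put
\[
	\psi(x)=x\quad(x\in X),\qquad\psi(v)=(v,0)\,\bar v\,(v,0)^{-1}\quad(v\in V).
\]
If $v$ and $w$ are adjacent, then $\bar v$ fixes $(w,0)$ and $\bar w$ fixes $(v,0)$. So both $(v,0)$ and $\bar v$ commute with both $(w,0)$ and $\bar w$. Also $x\psi(v)x^{-1}=\psi(xv)$. Thus $\psi$ is a homomorphism, and it remains one if we add an $X^*$-invariant set of edges.

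Let $g=v_1^{\pm1}\cdots v_n^{\pm1}$ be a word, and let $t_i\in\Z^V$ be the abelianisation of its prefix of length $i$. Then
\begin{equation}\label{eq:sharp}
	\psi(g)=g^\sharp\,\bar g,\qquad\text{where}\quad g^\sharp=\prod_{i=1}^n(v_i,t_{i-1})(v_i,t_i)^{-1}.
\end{equation}

Fix finitely many generators of $K$ and write each as $gx$, with $g$ a word and $x\in X$. Let $Y$ be the union of the $\bar K$-orbits of the letters in the corresponding words $g^\sharp$. The \emph{edges of the second kind} join any two distinct letters that lie in a common $X^*$-translate of $Y$. This completes the definition of $V^*$, and (i) and (ii) hold. Since $K\cap A(V)$ has finite index in $K$, there is a finite set $\Omega\subseteq\Z^V$, containing $0$ and independent of $e$, such that
\begin{equation}\label{eq:Y}
	Y\subseteq\{(v,t):v\in V,\ t\in\Omega+E(K)\}.
\end{equation}

\subsection*{The new words}
Regard $(\Delta^ku)_j$ as an unreduced word of length $2^k\ell$. Let $t^k_j\in\Z^V$ be its abelianisation, and let $D^k_j$ be the multiset of letters of $((\Delta^ku)_j)^\sharp$. By \eqref{eq:sharp},
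\begin{equation}\label{eq:rec}
	D^{k+1}_j=(D^k_j\cup D^k_{j+1})-t^k_j.
\end{equation}
Let $v\in S_i$. The letters over $v$ in $D^0_i$ are $(v,r_v)$ and $(v,r_v+v)$, for some $r_v\in\Z^V$ independent of $e$. A \emph{path} is a sequence $i=i_0,i_1,\dots,i_k$ in $\Z/q\Z$ with $i_l-i_{l-1}\in\{0,-1\}$. By \eqref{eq:rec}, the letters over $v$ in $\bigcup_jD^k_j$ are
\begin{equation}\label{eq:letters}
	\Bigl(v,\ r-\sum_{l=1}^kt^{l-1}_{i_l}\Bigr)\in D^k_{i_k},
\end{equation}
one for each $r\in\{r_v,r_v+v\}$ and each path.

Let $\Lambda=(\Z/p^e\Z)[\sigma]/(\sigma^q-1)$. The element $\pi=\sigma-1$ of this ring is nilpotent. Let $m$ be the largest integer with $\pi^m\neq0$. Then $m\geq1$, and $m\to\infty$ with $e$, because $\sigma-1$ is not nilpotent in $\Z[\sigma]/(\sigma^q-1)$. The following digit argument resembles the proof that the dragon curve repeats no edge, cf.~\cite{DK70}.

\begin{lemma}\label{lem:distinct}
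	For each $k\leq m$, the letters \eqref{eq:letters} are pairwise distinct. Thus the $D^k_j$, for $j\in\Z/q\Z$, are pairwise disjoint sets.
\end{lemma}

\begin{proof}
	By (S2), each $S_j$ contains a letter outside $\str(v)$. So $\sigma^j\mapsto\beta_j$ identifies $\Lambda$ with a subgroup of $M$ that meets $M_v+\langle v\rangle$ trivially. Here $t^k_j$ corresponds to $\sigma^j\pi^k$. If two of the letters \eqref{eq:letters} coincide, they therefore have the same sum in $\Lambda$, and then the same $r$, since $v\notin M_v$.

	Suppose that their paths first differ at the index $l$. The $l$th terms of the two sums differ by $\pm\sigma^j\pi^l$ for some $j$, and the later terms differ by elements of $\pi^{l+1}\Lambda$. So the sums differ by a unit times $\pi^l$. This is non-zero since $l\leq m$, a contradiction.
\end{proof}

As $\pi^{m+1}=0$, all $t^m_j$ have the same image $z_0\in M$. Let $u^*_j$ be the translate of the word $((\Delta^mu)_j)^\sharp$ by $-z_0$. Then $\psi((\Delta^mu)_j)=z_0u^*_j$, which gives (iii). We have
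\[
	\ell^*=2^{m+1}\ell\quad\text{and}\quad S^*_j=D^m_j-z_0.
\]
By Lemma~\ref{lem:distinct}, the new words satisfy (S1), and $S^*$ consists of $2^{m+1}$ letters over each $v\in S$.

Let $T\leq\Z^V$ be generated by the differences $\beta_{j+1}-\beta_j$. It contains $t^k_j$ for all $k\geq1$. So there is a finite set $\Omega_1\subseteq\Z^V$, independent of $e$, such that
\begin{equation}\label{eq:plane}
	S^*\subseteq\{(v,t):v\in S,\ t\in\Omega_1+T\}.
\end{equation}

\begin{lemma}\label{lem:spread}
	Let $v\in S$, and fix a separating homomorphism $\lambda$ that vanishes on $\str(v)$. Then $(v,t)\mapsto\lambda(t)\bmod p^e$ is well defined. Each of its fibres contains a proportion $o(1)$ of the letters of $S^*$ over $v$, uniformly in the fibre.
\end{lemma}

\begin{proof}
	The map is well defined since $\lambda$ vanishes on the neighbours of $v$. Put $f_k(j)=\lambda(t^k_j)$, so that $f_k=\Delta^kf_0$. By \eqref{eq:letters}, it suffices to show that, for a uniformly random path $i_0,\dots,i_m$, the sum
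	\[
		W=\sum_{k=1}^mf_{k-1}(i_k)
	\]
	takes each value modulo $p^e$ with probability $o(1)$.

	A non-constant periodic integer sequence has non-constant difference, so no $f_k$ is identically zero. By Lemma~\ref{lem:class}(ii), all values of $f_k$ are divisible by $p^{\lfloor k/q\rfloor}$. Fix $n$. We can thus choose times $k_1,\dots,k_n$, with $k_1\geq q$ and $k_{l+1}\geq k_l+q+1$, and indices $j_l$, such that the integers $c_l=f_{k_l}(j_l)$ are non-zero and have strictly increasing $p$-adic valuations. Let $e$ be so large that $m>k_n$ and $p^e\nmid c_n$. Then the $2^n$ subset sums of the $c_l$ are distinct modulo $p^e$.

	Call $l$ \emph{flexible} for a path if $i_{k_l-1}=j_l+1$ and $i_{k_l+1}=j_l$. In that case $i_{k_l}$ may be either $j_l$ or $j_l+1$, and the two choices give values of $W$ that differ by $c_l$. Flexibility does not depend on the entries $i_{k_1},\dots,i_{k_n}$. Condition on all entries of the path except the $i_{k_l}$ with $l$ flexible. If $\nu$ indices are flexible, then $W$ is uniformly distributed on $2^\nu$ distinct residues. So each residue has probability at most $\mathbb E(2^{-\nu})$.

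	Any element of $\Z/q\Z$ can be reached from any other in $q-1$ steps. Hence, given the path up to time $k_l-q$, the index $l$ is flexible with probability at least $2^{-q}$. That part of the path decides the flexibility of all earlier indices. Therefore $\mathbb E(2^{-\nu})\leq(1-2^{-q-1})^n$. Since $n$ was arbitrary, the lemma follows.
\end{proof}

\subsection*{Density and symmetries}

\begin{proof}[End of the proof of Proposition~\ref{prop:step}]
	It remains to prove (iv), which implies (S2) for large $e$, and to prove (S3).

	\emph{Density.} Fix $(w,s)\in V^*$ and $v\in S$. Suppose that $(v,t)$ lies in the star of $(w,s)$. By the definition of the edges and by \eqref{eq:Y}, there is $x\in X$ with
	\[
		t-s\in x(\Omega-\Omega)+xE(K)+M_v+M_w.
	\]
	As $K$ is thin, there is a separating $\lambda$, depending only on $x,v,w$, that vanishes on $xE(K)$, $\str(v)$ and $\str(w)$. For given $x$, the residue $\lambda(t)\bmod p^e$ is thus confined to at most $|\Omega|^2$ values. By Lemma~\ref{lem:spread}, this holds for a proportion $o(1)$ of the letters of $S^*$ over $v$. There are only finitely many triples $x,v,w$, so $\varepsilon^*\to0$.

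	\emph{Elements outside $M$.} Let $y=zx$ with $z\in M$ and $\id\neq x\in X$. The rational span of $T$ is
	\[
		T_\Q=\Bigl\{\sum_jc_j\beta_j:c_j\in\Q,\ \sum_jc_j=0\Bigr\}.
	\]
	On this space, the coordinate function of a letter is $\pm c_j$ if the letter lies in $S_j$, and zero if it lies outside $S$. Since $q\geq3$, the functions $c_j$ are non-zero and pairwise non-proportional. So $T_\Q$ determines the family $\{S_j\}$, and (S3) for the given stage yields $xT_\Q\neq T_\Q$.

	Choose $\tau\in T\smallsetminus xT_\Q$. Together with a basis of $xT_\Q$ it forms $q$ independent vectors, and these remain independent on some $q$ coordinates. Hence there is a homomorphism $\lambda$, non-zero on at most $q$ letters, that vanishes on $xT$ but not on $\tau$. It is separating, and it depends only on $x$.

	At most $q\varepsilon\ell$ letters $v\in S$ lie in the star of one of these $q$ letters. Over them lie at most $q\varepsilon\ell^*$ letters of $S^*$. For every other $v\in S$, the homomorphism $\lambda$ vanishes on $\str(v)$. By \eqref{eq:plane}, it takes at most $|\Omega_1|$ values modulo $p^e$ on the letters of $yS^*$ over $v$. Lemma~\ref{lem:spread} now gives $|S^*\cap yS^*|\leq(q\varepsilon+o(1))\ell^*$. This proves (iv). Since $|S^*|=q\ell^*$, it also shows that $yS^*\neq S^*$ for large $e$.

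	\emph{Elements of $M$.} Suppose that $z\in M$ permutes the sets $S^*_j$, and hence the sets $D^m_j$. By \eqref{eq:letters}, the number of letters of $D^m_j$ over a given $v\in S_i$ is $2N(i-j)$, where
	\[
		N(r)=\sum_{k\equiv r\bmod q}\binom mk.
	\]
	If $D^m_j+z=D^m_{j'}$, then $N(i-j)=N(i-j')$ for all $i$. Multiply by $\zeta^i$, for a primitive complex $q$th root of unity $\zeta$, and sum over $i$. This gives $\zeta^j(1+\zeta)^m=\zeta^{j'}(1+\zeta)^m$. As $q>2$, we get $j=j'$. Thus $z$ preserves every $D^m_j$.

	For $k<m$, the recursion \eqref{eq:rec}, Lemma~\ref{lem:distinct} and $q\geq3$ give
	\[
		D^k_j=(D^{k+1}_j+t^k_j)\cap(D^{k+1}_{j-1}+t^k_{j-1}).
	\]
	By downward induction, $z$ preserves every $D^0_j$. Hence it preserves the pair $\{(v,r_v),(v,r_v+v)\}$ for each $v\in S$. We may assume that $p^e>2$. As $v$ has order $p^e$ modulo $M_v$, the element $z$ cannot swap the two letters, so $z\in M_v$. A letter in the support of $z$ would therefore be adjacent to all of $S$, contrary to (S2). Thus $z=0$, and (S3) holds for the new stage.
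\end{proof}

\subsection*{Passing to the limit}
We call an application of Proposition~\ref{prop:step} a \emph{step for $K$}. A sequence $a$ in a group is \emph{twisted by $h$} if $a(i+d)=a(i)^h$ for all $i$. In that case $\Delta a$ is also twisted by $h$. If $h$ has $p$-power order, then $a$ has $p$-power period.

\begin{lemma}\label{lem:kill}
	Let $a$ be a sequence in the group of a stage, twisted by $h$. After finitely many suitable steps, the image of $h$ has $p$-power order and the image of $a$ terminates.
\end{lemma}

\begin{proof}
	We keep the same names for images under steps, and $V$ and $X$ refer to the current stage. The trivial subgroup is always thin. If $K$ is thin, then a step for $K$ followed by a step for the trivial group maps $K$ onto a finite $p$-group. Indeed, by Proposition~\ref{prop:step}(ii), the second step turns $\langle Y\rangle$ into an abelian group generated by finitely many elements of $p$-power order.

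	Apply this to $\langle h^{|X|}\rangle\leq A(V)$, which is thin by Lemma~\ref{lem:thin}. Now $h$ has $p$-power order $n$, and later steps cannot increase its order. Make a step for the trivial group, with $e$ so large that the new density $\varepsilon$ satisfies $nq\varepsilon<1/2$.

	Since $A(V)$ is torsion-free, every non-trivial power of $h$ has non-trivial image in $X$. Make one more step for the trivial group. Proposition~\ref{prop:step}(iv) applies to all non-trivial powers of all conjugates of $\bar h$. So in the new stage the left side of \eqref{eq:thin}, divided by $\ell^*$, is at most $nq\varepsilon+o(1)$. For large $e$ the hypothesis of Lemma~\ref{lem:thin} holds.

	The sequence $a$ has $p$-power period, so its image in $X$ terminates. Choose $k$ such that $b=\Delta^ka$ takes values in $A(V)$. All values of $b$ lie in $K=\langle h,b(1),\dots,b(d)\rangle$, which is thin. Two more steps map $K$ onto a finite $p$-group, in which $b$ terminates.
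\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
	First let $q>2$. Let $X_0$ be a cyclic $p$-group of order greater than $3q$, acting regularly on a graph $V_0$ without edges. Distribute $3q$ consecutive letters among $q$ words $u^{(0)}_j$ of length $3$. This is a stage of density $1/3$, since no non-trivial rotation preserves a non-empty proper interval of a cycle. Its group $\Gamma_0$ is two-generated.

	There are countably many pairs $(h,a)$ with $h\in\Gamma_0$ and $a$ a sequence in $\Gamma_0$ twisted by $h$. Apply Lemma~\ref{lem:kill} to their images, one after the other. We obtain an infinite succession of stages $(V_n,X_n,u^{(n)})$ and steps $\Gamma_n\to\Gamma_{n+1}$. Let $H$ be the image of $\Gamma_0$ in $\prod_nX_n$. It is two-generated and residually finite.

	By Proposition~\ref{prop:step}(i), the map $\Gamma_0\to X_n$ factors through $X_{n+1}$. So an element that becomes trivial in some $\Gamma_n$ is trivial in $H$. Twisted sequences in $H$ lift to twisted sequences in $\Gamma_0$. Hence $H$ is a $p$-group in which every twisted sequence terminates.

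	Let $g,h\in H\wr\Cyc_d$. The sequence $i\mapsto[g,h]^{h^i}$ lies in the base group, and so does $h^d$. Each of its $d$ coordinates is thus a twisted sequence in $H$. Consequently it terminates, and $H\wr\Cyc_d$ is an Engel group.

	By Proposition~\ref{prop:step}(iii), for each $n$ there is $k_n>n$ such that $\Delta^{k_n}u^{(0)}$ maps to $\Delta u^{(n)}$ in $\Gamma_n$. The image of this sequence in $X_{n+1}$ is $j\mapsto\beta_{j+1}-\beta_j\bmod p^e$, with the $\beta_j$ of the $n$th stage. It is non-trivial by (S1). So the image of $u^{(0)}$ in $H$ does not terminate. By Lemma~\ref{lem:class}(iv), the group $H\wr\Cyc_q$ is not Engel.

	For $q=2$, let $\tilde H$ be the group constructed for $q=4$, and put $H=\tilde H\wr\Cyc_2$. This is a finitely generated residually finite Engel $2$-group. The group $H\wr\Cyc_2$ contains $\tilde H\wr\Cyc_4$, so it is not Engel.

	Finally, each of these groups $H$ is a non-trivial Engel $p$-group. An Engel branch group containing it would be a $p$-group by \cite[Theorem~B]{FNT20}, and this is excluded by Theorem~\ref{thm:main}.
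\end{proof}

\section{Further remarks and questions}

\subsection*{Extensions of Engel groups}
Lemma~\ref{lem:class} shows that $\Dcl$ is the largest class of Engel groups that contains $\Cyc_p$ and is closed under extensions. By Theorem~\ref{thm:main}, its countable residually finite members are exactly the subgroups of two-generated Engel branch $p$-groups. They include all countable residually finite groups that are locally finite $p$-groups. They also include the direct sum of any countable family of countable Engel branch $p$-groups, so every such family lies in a single two-generated one.

\subsection*{Regular trees}
Theorem~\ref{thm:main} gives a positive answer to \cite[Question~5.3]{Pet23}, which asks for a finitely generated Engel branch group on a regular rooted tree. This part of the theorem rests only on the subdivision in Lemma~\ref{lem:refine}, which applies equally to Petschick's own groups. We do not claim that the resulting actions are self-similar.

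\subsection*{Subgroups of weakly branch groups}
The proof of Theorem~\ref{thm:weak} uses both that $H$ is finitely generated and that it is periodic. We do not know whether either assumption can be removed.

\begin{question}
	Does every countable residually finite Engel $p$-group embed into a finitely generated residually finite Engel $p$-group?
\end{question}

\begin{question}
	Can a finitely generated weakly branch Engel group contain an element of infinite order?
\end{question}

\end{document}
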